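# Twin-atom beams from a fully depleted source

Claude

*Autonomous unpublished manuscript*

**Twin-atom beams carry the number correlations of parametric amplifiers over to moving massive particles. Waveguide sources have reached a noise reduction factor $\xi^2\approx0.1$ [1,2] and have converted about 40% of their atoms [3]. Emptying the source puts the correlation at risk, because secondary collisions that destroy it are resonant and Bose-enhanced. Here we prove that a weakly interacting gas of $N$ atoms in a ring waveguide can combine complete conversion with almost perfect correlation. At one particular detuning, a pulse lasting $O(\ln N)$ mean-field times transfers a fraction of the atoms tending to one into two single modes, with $\xi^2=O(\ln^2N/N^2)$. The two beams contain exactly the same number of atoms with probability $1-O(\ln^2N/N)$. The result is a theorem for the many-body contact Hamiltonian with an arbitrary fixed mode cutoff, including depletion and secondary collisions.**

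Bücker *et al.* produced twin beams by collisional deexcitation of a transversally excited gas and measured $\xi^2=0.11(2)$ [1]. Borselli *et al.* later obtained $0.10$, with about 150 of 2000 atoms emitted [2]. Twin-Fock states can also be prepared in spinor condensates, where conservation of magnetization protects them, and then transferred to momentum modes [4]. A source that uses only motional states has no such protection.

Theories of the waveguide source have assumed an undepleted pump [5], truncated the Hamiltonian and the correlation hierarchy [3], or simulated short times [6]. A three-mode truncation gives $\xi^2=0$ by construction, since it omits every collision that could change the imbalance. Standard mean-field theorems have errors that grow exponentially with time, and do not reach the depleted regime [7]. To our knowledge, no bound on $\xi^2$ at full depletion has been derived with those collisions included.

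Our operating point comes from nonlinear optics, where classical three-wave equations allow complete conversion along a separatrix [8]. Related separatrices underlie state preparation in two-mode spin models [9]. We show that the multimode quantum gas follows such a path when started from vacuum noise, and that the competing channels remain microscopic.

We consider bosons of mass $m$ in a uniform waveguide closed into a ring of length $L$. The mode $|\nu;j\rangle$ has transversal level $\nu$, momentum $hj/L$ and energy $E_\nu+\Delta j^2$, where $\Delta=h^2/2mL^2$. We set $E_0=0$ and tune $E_1=\Delta\ell^2$ for a positive integer $\ell$. We keep any fixed finite number of levels, and all momenta $|j|\le J$ for any fixed $J\ge\ell$. Further levels must satisfy the generic condition

$$E_\nu\notin\Delta\mathbb Z,\qquad E_\nu+E_{\nu'}\notin\Delta\mathbb Z\qquad(\nu,\nu'\ge2).\tag{1}$$

The Hamiltonian is

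$$H=H_0+\chi\,(V+qN_e),\qquad V=\frac1{2L}\sum_{j_1+j_2=j_3+j_4}g_{\nu_1\nu_2\nu_3\nu_4}\,a^\dagger_{\nu_1j_1}a^\dagger_{\nu_2j_2}a_{\nu_3j_3}a_{\nu_4j_4}.\tag{2}$$

Here $H_0$ is the single-particle energy, $N_e$ is the population of level 1, and $q$ is a detuning. The couplings are the contact overlap integrals of real transversal wave functions. Their ratios are fixed, and we abbreviate $g_{\nu\nu'}=g_{\nu\nu\nu'\nu'}>0$. We define

$$\mu=\frac{2g_{01}N}{L},\qquad q_*=\frac{(3g_{00}-2g_{11})N}{4L},\qquad c=\frac{3g_{00}+2g_{11}-8g_{01}}{4g_{01}},\qquad\gamma=\sqrt{1-c^2},$$

and require $|c|<1$. A nearly harmonic guide has $c\approx1/4$ and $q_*\approx3\mu/8$.

The envelope $0\le\chi\le1$ depends on $\tau=\mu t/\hbar$. It rises from 0 to 1 during $0\le\tau\le1$ and returns to 0 during $T-1\le\tau\le T$. Both ramps have fixed smooth shapes and are flat to all orders at their ends. The accumulated gain is $u(\tau)=\gamma\int_0^\tau\chi\,d\tau'$, and we write $u(T)=\ln N+s$. The departure from ideal conditions is measured by

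$$\delta=\frac\mu\Delta+\frac{|q-q_*|}{\mu}+\frac1N .$$

All atoms start in the source mode $|1;0\rangle$, whose population is $N_S$. The beam modes $|0;\pm\ell\rangle$ have populations $N_\pm$, and $x=N_B/N$ with $N_B=N_++N_-$ is the converted fraction. All other modes are called spectators, with total population $M$. The detected numbers $N_1$ and $N_2$ count all atoms with $j>0$ and $j<0$, whatever their transversal state.

**Theorem.** *Fix $\alpha,\eta\in(0,1)$. Suppose that $\delta\le N^{-\alpha}$ and $0\le s\le(1-\eta)\ln(1/\delta)$. After the pulse, for large $N$ and with constants independent of $N$ and $s$:*

*(i) $\langle(N_1-N_2)^2\rangle\le C\ln^2N/N$.*

*(ii) $\langle M^p\rangle\le C_p$ for every $p$.*

*(iii) As $N\to\infty$, the variable $2\gamma^2e^{-s}x/(1-x)$ converges in distribution to an exponential variable of unit mean.*

By (iii), the mean conversion efficiency is

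$$\langle x\rangle=1-\int_0^\infty\frac{\zeta e^{-v}}{\zeta+v}\,dv+o(1),\qquad\zeta=2\gamma^2e^{-s}.\tag{3}$$

For $c=1/4$ this limit is about 90% at $s=4$, and it tends to one as $s\to\infty$. If $\delta=O(1/N)$, the longest allowed pulse typically leaves only $O(N^\eta)$ atoms outside the beam modes. Combining (3) with (i) gives the main result,

$$\xi^2=\frac{\mathrm{Var}(N_1-N_2)}{\langle N_1+N_2\rangle}\le C\,\frac{\ln^2N}{N^2}.\tag{4}$$

Since $N_1-N_2$ is an integer, (i) also bounds the probability of any imbalance. By (ii), all but $O(1)$ emitted atoms occupy one mode per beam, longitudinally as well as transversally.

The main obstacle is the exchange collision $|1;0\rangle|0;\pm\ell\rangle\to|0;0\rangle|1;\pm\ell\rangle$. It is resonant at every detuning and is as strong as pair emission. Its products can then undergo $|1;\ell\rangle|1;\ell\rangle\to|0;2\ell\rangle|0;0\rangle$, which changes $N_1-N_2$.

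At $q=q_*$, however, the conversion follows the logistic law $\dot x=\gamma x(1-x)$. The exchange amplitude is proportional to $\sqrt{x(1-x)}$, whose time integral along this path is $\pi/\gamma$. Pair emission therefore accumulates a gain of order $N$, while the exchange gain stays bounded. The Methods turn this picture into a proof.

The result concerns an ideal source, and we report no new measured value of $\xi^2$. The constants depend on the mode cutoff and have not been evaluated, so (4) gives no numerical guarantee at a particular $N$. Loss, temperature, curvature of the guide and detection noise are outside the model. The condition $\mu\ll\Delta$ excludes the apparatus of ref. [1] and calls for tunable interactions. For $L=10\,\mu$m, $\Delta/h$ is 23 Hz for $^{87}$Rb and 280 Hz for $^7$Li.

Within this regime, the source supplies the input state for dual-Fock interferometry [10]. Once the other modes have been counted, conservation of atom number and momentum leaves the beams in a pure Fock state $|N_+,N_-\rangle$. Its quantum Fisher information for a beam-splitter rotation is $2N_+N_-+N_B$, which is asymptotic to $N^2/2$ as the conversion becomes complete.

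## Methods

### Elimination of non-resonant collisions

We put $\beta=\alpha\eta/3<1/3$, so that

$$\delta e^{s}\le\delta^\eta\le N^{-3\beta},\qquad T\le C\ln N .$$

A quantity is *negligible* if it is $O(N^{-r})$ for every $r$. Constants may depend on the order of a moment unless stated otherwise.

Let $\mathcal P$ be the class of sums of normally ordered monomials with $k$ creation operators, $k$ annihilation operators and a prefactor $N^{1-k}$. The degrees, the coefficients and each $\tau$-derivative of the coefficients are bounded independently of $N$. Elements of $\mathcal P$ have norm $O(N)$. By Wick's theorem, $\mathcal P$ is closed under commutators and under products divided by $N$.

We apply the standard normal-form iteration (see, for example, ref. [11]). With $\lambda=\mu/\Delta$ and $K=H_0/\Delta$, the generator of the evolution in $\tau$ is $K/\lambda$ plus an element of $\mathcal P$. A monomial is resonant if it commutes with $K$.

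Suppose the non-resonant part is $\lambda^k\sum O$, where $\sum O\in\mathcal P$ and $[K,O]=\omega_OO$. Only finitely many frequencies occur, so $|\omega_O|$ is bounded below. The operator $S=\lambda^{k+1}\sum O/\omega_O$ is anti-Hermitian, and $[S,K/\lambda]$ cancels the non-resonant part. Under the transformation $e^S$, every other new term lies in $\lambda^{k+1}\mathcal P$, including those from $\partial_\tau e^S$. Truncating the commutator series at order $k_*$ leaves a remainder of norm $O(N\lambda^{k_*})$.

Iteration gives the generator $K/\lambda+Z(\tau)+O(N\lambda^{k_*})$. Here $Z\in\mathcal P$ is resonant and conserves the momentum $P=\sum (j/\ell)\,a^\dagger_{\nu j}a_{\nu j}$. Each $S$ vanishes at $\tau=0$ and $\tau=T$, because $\chi$ and all its derivatives do.

Since $\lambda\le N^{-\alpha}$, a suitable $k_*$ makes the error in the final state smaller than any prescribed power of $N$. Moreover, $K$ commutes with $Z$ and with all populations. It therefore suffices to prove the theorem for the solution of $i\partial_\tau\psi=Z\psi$, which has $P=0$.

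### Resonant Hamiltonian

Let $\mathcal N=N-N_S$. A monomial in $\mathcal P$ with $k$ spectator operators is bounded by $CN^{1-k/2}(M+1)^{k/2}$, both in its action on vectors and in its matrix elements. The same holds with $\mathcal N$ in place of $M$ for operators outside the source mode. Energy and momentum conservation impose three rules on $Z$.

**(R1)** *No monomial contains exactly one spectator operator, or exactly one operator outside the source mode.* By (1), the only modes of energy $\Delta\ell^2$ are the source and the beam modes. A lone beam operator would violate momentum conservation.

**(R2)** *If a monomial has exactly two spectator operators and both are creation operators, it creates $|0;0\rangle$ and $|1;\pm\ell\rangle$.* By (1), both levels $\nu,\nu'$ are 0 or 1. The conservation laws require $j^2+j'^2=(2-\nu-\nu')\ell^2$ and $j+j'=r\ell$ with integer $r$. Hence

$$(j-j')^2=\big[4-2(\nu+\nu')-r^2\big]\ell^2,$$

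and the bracket must be a perfect square. The possibilities are $(\nu+\nu',|r|)=(2,0),(0,0),(0,2),(1,1)$. The first three give only source and beam modes. The last gives $\{j,j'\}=\{0,\pm\ell\}$, as claimed.

**(R3)** *Monomials with at most two spectator operators conserve $N_f$, the population outside the six modes with $\nu\in\{0,1\}$ and $j\in\{0,\pm\ell\}$.* This follows from (R1) and (R2), because $|0;0\rangle$ and $|1;\pm\ell\rangle$ are not degenerate with any mode counted by $N_f$. For $|1;\pm\ell\rangle$ we use that $2\ell^2$ is not a square.

Put $B_\pm=a_{1,0}^\dagger a_{0,\pm\ell}/\sqrt N$ and $D=N_+-N_-$. The terms of $V$ without spectator operators are

$$\frac1{2L}\Big[g_{11}N_S(N_S-1)+g_{00}\big(\tfrac32N_B^2-\tfrac12D^2-N_B\big)+4g_{01}N_SN_B+2g_{01}N(B_+B_-+\text{h.c.})\Big].$$

Insert $N_S^2=N_S(N-M-N_B)$ and $N_B^2=N_B(N-M-N_S)$. The terms proportional to $NN_S$ and $NN_B$ combine with $q_*N_S$ to give $3g_{00}N(N-M)/4L$. Using $B_\pm^\dagger B_\pm=N_\pm(N_S+1)/N$ and dropping a scalar, we obtain

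$$Z=\chi\big(H_3+\kappa D^2/N+W\big)+\delta\,Y,\tag{5}$$

$$H_3=\tfrac12\big[B_+B_-+B_+^\dagger B_-^\dagger-c\,(B_+^\dagger B_++B_-^\dagger B_-)\big].$$

Here $\kappa$ is a constant. The operator $W\in\mathcal P$ is at most quartic, and each of its monomials has at least two spectator operators. The operator $Y\in\mathcal P$ collects the mistuning, the $1/N$ corrections and the higher orders in $\lambda$. Both obey (R1)–(R3).

### Equations of motion

Let $z=(N_S-N_B)/N$, so that $|z|\le1$. The relations $[B_+,B_-]=0$, $[B_\pm,B_\pm^\dagger]=(N_S-N_\pm)/N$ and $[B_+,B_-^\dagger]=-a_{0,-\ell}^\dagger a_{0,\ell}/N$ give exactly

$$[B_\pm,H_3]=\tfrac12\big[(z\mp D/N)B_\mp^\dagger-c\,zB_\pm\big].$$

Define $f=B_+-(c-i\gamma)B_-^\dagger$ and $\tilde f=B_+-(c+i\gamma)B_-^\dagger$. Then

$$i[Z,f]=-\tfrac12\gamma\chi\,zf+\mathcal E,\qquad i[Z,\tilde f]=\tfrac12\gamma\chi\,z\tilde f+\tilde{\mathcal E}.\tag{6}$$

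On vectors with bounded $P$, the two remainders and their adjoints are bounded by

$$C\big[\delta(\mathcal N+1)^{1/2}+N^{-1/2}(M+1)\big].\tag{7}$$

To see this, note that $[Y,B_\pm]$ carries momentum, so each of its monomials contains an operator outside the source mode. The commutator $[W,B_\pm]$ retains at least two spectator operators. All other terms are bounded by $C(|D|+1)/\sqrt N$, and $|D|\le C(M+|P|)$.

We use two further tools. If $G$ is diagonal in the occupation basis and $O$ is Hermitian, the inequality $2|\psi_n\psi_{n'}|\le|\psi_n|^2+|\psi_{n'}|^2$ gives

$$|\langle[O,G]\rangle|\le\sum_n|\psi_n|^2\sum_{n'}|O_{nn'}|\,|G_n-G_{n'}|.\tag{8}$$

For a real function $\varphi(x)$, let $\nabla\varphi=\frac N2[\varphi(x+2/N)-\varphi(x)]$. Substituting $B_+=f+(c-i\gamma)B_-^\dagger$ gives the exact identity

$$\langle i[H_3,\varphi(x)]\rangle=\frac{2\gamma}N\langle\nabla\varphi\,B_-B_-^\dagger\rangle+\frac2N\,\mathrm{Re}\,\langle i\,\nabla\varphi\,B_-f\rangle.\tag{9}$$

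With $w=x(1-x)$, we have $B_-B_-^\dagger\le Nw+1$. At $P=0$ we also have $2B_-B_-^\dagger/N=w+O((M+1)/N)$. Thus (9) is the logistic law, with an error controlled by $f$ and $M$.

### Population of the spectator modes

Let $u_1=(1-\beta)\ln N$. We prove that, for every $p$,

$$\langle(M+1)^p\rangle\le C_p\quad\text{for }\tau\le T,\qquad\langle(\mathcal N+1)^p\rangle\le C_p\,e^{pu}\quad\text{for }u\le u_1.\tag{10}$$

By (R1) and (8), the moments $\langle(M+p)^p\rangle$ and $\langle(\mathcal N+p)^p\rangle$ grow at a rate of at most $C_0p$, with $C_0$ independent of $p$. Suppose that (10) holds up to time $\tau_*$. Markov's inequality then gives the following statement up to time $\tau_*+\beta\ln N/2C_0$:

**(A)** *The event $M>N^\beta$ has negligible probability. For $u\le u_1$, so does the event $\mathcal N>N^{1-\beta/3}$.*

The three steps below show that (A) on $[0,\tau]$ implies (10) on the same interval. Since (10) holds initially and $T\le C\ln N$, a bounded number of repetitions proves (10). All operators involved have polynomially bounded norms, so the events in (A) contribute only negligible terms, which we omit.

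*Step 1: distance from the separatrix.* Let $y_p=\|f^p\psi\|$ and $\sigma=\sqrt{\delta N}\ge1$. Expand $i[Z,f^p]$ using (6), and move $z$ and $\mathcal E$ to the left of all factors $f$.

Both $\sqrt Nf$ and $\sqrt N\mathcal E$ belong to $\mathcal P$, as does $Nz$. Hence all repeated commutators of $f$ with $z$ or $\mathcal E$ have norm $O(1)$. Since $f$ commutes with $M$, (7) and (A) give $\|\mathcal Ef^{p-1}\psi\|\le C\sigma y_{p-1}$. For $u\le u_1$, (A) also allows us to take $z\ge0$. Therefore

$$\dot y_p\le\tfrac p2\gamma\chi\,\mathbf 1_{u>u_1}\,y_p+C\sigma\sum_{k<p}y_k .$$

As $y_p(0)\le C$, induction on $p$ yields

$$y_p^2\le C(\ln N)^{2p}\big(\delta Ne^{\max(u-u_1,0)}\big)^p\le C(\ln N)^{2p}N^{p(1-2\beta)}.$$

The relations $[f,f^\dagger]=-D/N$ and $[D,f]=-f$ imply

$$f^{\dagger p}f^p=\prod_{k=0}^{p-1}\Big(f^\dagger f+\frac1N\sum_{i=1}^k(D-i)\Big).$$

The factors commute, and each shift is at most $2p$ in magnitude. The product is non-negative, and is at least $(f^\dagger f/2)^p$ wherever $f^\dagger f\ge4p$. Hence the event $f^\dagger f>N^{1-\beta}$ has negligible probability.

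*Step 2: bounded exchange gain.* With $\rho=N^{-\beta/4}$ and a constant $A$ to be chosen, let

$$G=(M+1)^p\varphi(x),\qquad\varphi(x)=\exp\Big[-A\int_0^x\frac{dx'}{\sqrt{x'(1-x')+\rho^2}}\Big].$$

Then $e^{-\pi A}\le\varphi\le1$, $|\varphi'|\le C/\rho$ and $|\varphi''|\le C/\rho^3$. The term $D^2/N$ commutes with $G$. The other terms of (5) contribute to $d\langle G\rangle/d\tau$ as follows.

- For $H_3$, apply (9) to $(M+1)^{p/2}\psi$. Since $f^\dagger f$ commutes with $M$, Step 1 bounds the last term by $C\rho^{-1}N^{-\beta/2}\langle G\rangle$. Using $w/\sqrt{w+\rho^2}\ge\sqrt{w+\rho^2}-\rho$, the total is at most $-A\gamma\chi\langle\sqrt{w+\rho^2}\,G\rangle+CN^{-\beta/4}\langle G\rangle$.

- By (R2), the terms of $W$ with exactly two spectator operators change $M$ only through exchange collisions. These contain one source operator and one beam operator, so their matrix elements are at most $C(M+1)\sqrt{w+\rho^2}$. By (8), the change of $(M+1)^p$ contributes at most $C'\chi\langle\sqrt{w+\rho^2}\,G\rangle$, with $C'$ independent of $A$.

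- The terms of $W$ with three or more spectator operators contribute at most $CN^{(\beta-1)/2}\langle G\rangle$ through the change of $(M+1)^p$. All terms of $W$ together contribute at most $CN^{\beta-1}\rho^{-1}\langle G\rangle$ through the change of $\varphi$.

- By (R1) and (8), $\delta Y$ contributes at most $C\delta\rho^{-1}\langle G\rangle$.

Choosing $A=C'/\gamma$ cancels the exchange gain and leaves $d\langle G\rangle/d\tau\le CN^{-\beta/4}\langle G\rangle$. Thus $\langle G\rangle$ stays bounded, which proves the first part of (10).

*Step 3: growth rate.* For $u\le u_1$, replace $z$ by 1 in (6). By (A) and (7), the new remainders are bounded by $CN^{-\beta/6}(\mathcal N+1)^{1/2}$.

Let $\Omega$ be the largest norm obtained by applying to $\psi$ a product of $2p$ factors chosen from $f$, $\tilde f$ and their adjoints. Each factor is bounded by $C(\mathcal N+1)^{1/2}$, so

$$\dot\Omega\le p\gamma\chi\,\Omega+CN^{-\beta/6}\|(\mathcal N+1)^p\psi\|.$$

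The operator $[N_B(N_S+1)/N]^p=(B_+^\dagger B_++B_-^\dagger B_-)^p$ is a linear combination of such products. By (A) we may take $N_S\ge N/2$. Together with Step 2 this gives $\|(\mathcal N+1)^p\psi\|\le C(\Omega+1)$. Grönwall's inequality yields $\Omega\le Ce^{pu}$, which completes the proof of (10) and of (ii).

### Conversion dynamics

We first sharpen the bound on $y_1=\|f\psi\|$. For $u\le u_1$, equations (6), (7) and (10) give

$$\dot y_1\le-\tfrac12\gamma\chi\,(1-2N^{-\beta/3})\,y_1+C\big(\delta e^{u/2}+N^{-1/2}\big).$$

At later times, $\dot y_1\le\frac12\gamma\chi y_1+C\delta\sqrt N$. We integrate these inequalities, using $N^{-1/2}\le\delta^{1/2}\le e^{-u/2}+\delta e^{u/2}$ in the first range and $e^{-u_1/2}\le N^\beta\delta e^{u_1/2}$ at the junction. For all $\tau\le T$ this gives

$$y_1\le C\ln N\,\big(e^{-u/2}+N^\beta\delta e^{u/2}\big).\tag{11}$$

Up to the gain $u_0=\beta\ln N$, we compare $\psi$ with the undepleted solution, obtained from $\chi H_3$ by replacing $B_\pm$ with $a_{0,\pm\ell}$. This solution is a two-mode squeezed vacuum, whose pair number $n$ is geometrically distributed with mean $\sinh^2(u/2)/\gamma^2$. We embed it in the $N$-atom space by putting $N-2n$ atoms in the source and discarding the negligible tail $n>N/2$.

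Up to a scalar, its residual in the Schrödinger equation for $Z$ is bounded by

$$C\big[(n+1)^2/N+\sqrt{n/N}+\delta(n+1)\big],$$

where the three terms come from $H_3$, $W$ and $\delta Y$. This residual has norm $O(N^{-\beta})$. By Duhamel's formula, the two states agree up to a phase and an error $O(N^{-\beta}\ln N)$. At $u=u_0$, the variable

$$X=2\gamma^2Ne^{-u}\,\frac{x}{1-x}$$

therefore converges in distribution to an exponential variable of unit mean.

It remains to show that this distribution is preserved until time $T$. Take a smooth function $\Phi$ whose derivative has compact support. Set $\varphi=\Phi(\ln X)$, extended by continuity to $x=0$ and $x=1$. Then $\partial_\tau\varphi+\gamma\chi\,w\,\varphi'=0$, where the prime denotes $\partial_x$.

Let $\bar n=\min(e^u,N^2e^{-u})$, which is at least $N^\beta$ for $u_0\le u\le u(T)$. Within distance $O(1/N)$ of the support of $\varphi'$, the quantity $Nw$ is comparable to $\bar n$, and $Nx\le C\min(N,e^u)$. In addition, $|\varphi'|\le CN/\bar n$ and $|\varphi''|\le CN^2/\bar n^2$.

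The logistic term in (9) cancels $\partial_\tau\varphi$. By (10), the remaining terms of (9) are $O(1/\bar n+y_1/\sqrt{\bar n})$. By (8), $W$ contributes $O(1/\bar n)$. By (R1), the terms of $\delta Y$ that change $x$ have matrix elements of at most $C\delta(Nx+M+1)$, so they contribute $O(\delta e^s)$. With (11),

$$\Big|\frac{d\langle\varphi\rangle}{d\tau}\Big|\le C\Big(\frac1{\bar n}+\frac{y_1}{\sqrt{\bar n}}+\delta e^s\Big)\le C\ln N\,\big(N^{-\beta}+N^\beta\delta e^s\big)\le CN^{-\beta}\ln N.$$

The total change of $\langle\varphi\rangle$ is $O(N^{-\beta}\ln^2N)$, which tends to zero. Such functions $\Phi$ determine convergence in distribution, and $Ne^{-u(T)}=e^{-s}$. This proves (iii).

### Correlation analysis

By (R3), only monomials with at least three spectator operators contribute to $[Z,N_f]$. With (10),

$$\frac d{d\tau}\|N_f\psi\|\le\|[Z,N_f]\psi\|\le CN^{-1/2}\|(M+1)^{3/2}\psi\|\le CN^{-1/2}.$$

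Initially $N_f=0$, so $\langle N_f^2\rangle\le CT^2/N$ at the end of the pulse. Because $P=0$, the imbalance on $\psi$ can be written as

$$N_1-N_2=\sum_{\nu,j}\Big(\operatorname{sgn}j-\frac j\ell\Big)a^\dagger_{\nu j}a_{\nu j}.$$

The coefficient vanishes for $j=0,\pm\ell$, so the exchange products do not contribute and $|N_1-N_2|\le CN_f$. This proves (i). Finally, (iii) and $s\ge0$ give $\langle N_1+N_2\rangle\ge N\langle x\rangle\ge N/C$, and (4) follows. ∎
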